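\documentclass[11pt]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}\setenumerate{label=(\alph*), leftmargin=*}
\usepackage{hyperref}
\newcommand{\im}{{\rm Im}}\newcommand{\reg}{{\sf Reg}}
\newcommand{\cB}{\mathcal B}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\A}{{\bf a}}\newcommand{\x}{{\bf x}}\newcommand{\ii}{{\bf i}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Difference hierarchies and counting\\ with an application to
  formal languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Difference chains describe the Boolean combinations of elements of a
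  distributive lattice. Borlido, Gehrke, Krebs and Straubing used
  duality to show that a directed family of adjunctions produces such
  a chain for every Boolean combination. They deduced that a regular
  language defined by a Boolean combination of universal sentences has
  such a definition in which all numerical predicates are regular. We
  prove both theorems by counting how many of the given lattice
  elements omit a point, or how many of the given sentences fail in a
  word. Neither proof needs compactness or a normal form for Boolean
  combinations. For languages, the argument is a single induction, and
  it proves more: two regular languages that can be separated using
  arbitrary numerical predicates can be separated, in the same
  fragment, using regular ones.
\end{abstract}

\section{Introduction}

Difference hierarchies go back to Hausdorff~\cite{Hausdorff}, and their
uses in automata theory are surveyed in~\cite{CPP}. Given a bounded
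sublattice $D$ of a Boolean algebra, they classify the Boolean
combinations $b$ of elements of $D$ by the length of an expression
\begin{equation}\label{eq:chain}
  b=c_1-(c_2-(\cdots-(c_{n-1}-c_n)\cdots))
\end{equation}
with $c_1\ge\dots\ge c_n$ in $D$. When a closure operator is available,
there is a natural candidate for this expression: take the closure of
$b$, then the closure of what has to be removed from it, then the
closure of what has to be put back, and so on. The difficulty is to
show that the process stops.

The main theorem of Borlido, Gehrke, Krebs and
Straubing~\cite[Theorem~5.4]{BGKS} says that it does stop when $D$ is
the directed union of the images of a family of upper adjoints, and one
uses a sufficiently late member of the family. Their proof builds a
chain of closed upsets in the Priestley space of $D$, expresses its
terms as limits in the canonical extension, and returns to $D$ by
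compactness. We argue directly instead. If $b$ is a Boolean combination
of $a_1,\dots,a_r$, define the rank of a point to be the number of
$a_s$ that omit it. Each step of the process lowers the largest rank
still in play, so there are at most $r+1$ steps.

The application given in~\cite[Theorem~7.3]{BGKS} is the equality
\begin{equation}\label{eq:straubing}
  \cB\Pi_1[\cN]\cap\reg=\cB\Pi_1[\reg],
\end{equation}
which is due to Maciel, P\'eladeau and Th\'erien~\cite{MPT};
see~\cite{Straubing01} for another proof and~\cite{Straubing94} for the
conjecture of which it is the first case. The simplest earlier proof we
know is that of Krebs and Straubing~\cite{KS}, who credit Paperman with
suggesting the approach. It uses a ceiling operator on languages and has
four steps:
\begin{enumerate}[label=(\roman*)]
\item the ceiling of a regular language contains it and lies in
  $\Pi_1[\reg]$;
\item the ceiling is monotone and fixes the $\Pi_1[\cN]$ languages with
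  the given number of variables;
\item every propositional formula is an iterated difference of monotone
  formulas, so that every language in $\cB\Pi_1[\cN]$ is an iterated
  difference of $\Pi_1[\cN]$ languages;
\item the terms of this iterated difference can be replaced, one at a
  time, by ceilings.
\end{enumerate}
We keep (i), and replace (ii)--(iv) by one short induction on rank that
works with the defining sentence as it is given. The induction yields a
separation theorem of which \eqref{eq:straubing} is a special case.

The chains we construct are not new. For a general closure operator
they are studied by Carton, Perrin and Pin~\cite[Section~5]{CPP}, whose
results, combined with Hausdorff's normal form, also lead to a proof of
termination without duality, along the lines of (iii) and (iv). Bounding
alternations by the height of the cube $\{0,1\}^r$ is a familiar idea,
and a related descent in the cube underlies (iii). Alternately pruning
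two languages against each other is a known way of constructing
piecewise testable separators~\cite[Section~3]{HJM}; see
also~\cite{CMM}. Our contribution is to apply the count directly to the
closure process, so that no auxiliary chain has to be built and then
compared with it.

The main sections are \ref{sec:diff} and~\ref{sec:LoW}, and their
background is given in Sections~\ref{sec:prel} and~\ref{sec:words},
respectively. The two halves are independent: a reader interested only
in~\eqref{eq:straubing} may begin at Section~\ref{sec:words}.

\section{Preliminaries on lattices and closure operators}\label{sec:prel}

\paragraph{Difference chains}
Let $B$ be a Boolean algebra. We write $a-b$ for $a\wedge\neg b$, and
$D^-$ for the Boolean subalgebra generated by a bounded sublattice $D$
of $B$. The right-hand side of~\eqref{eq:chain} is abbreviated to
$[c_1,\dots,c_n]$. Since $c_1-(c_2-z)=(c_1-c_2)\vee z$ whenever
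$z\le c_2\le c_1$, every decreasing sequence satisfies
\begin{equation}\label{eq:join}
  [c_1,\dots,c_{2m}]=\bigvee_{l=1}^m(c_{2l-1}-c_{2l}).
\end{equation}

\paragraph{Closure operators and adjunctions}
A \emph{closure operator} on $B$ is a monotone map $\gamma$ with
$u\le\gamma(u)=\gamma\gamma(u)$ for all $u$. Its fixed points are called
\emph{closed}. The element $1$ is closed, and a closed element above $u$
is also above $\gamma(u)$. An \emph{adjunction}
$f\colon B\leftrightarrows S\colon g$ with a poset $S$ is a pair of maps
such that $f(u)\le s$ if and only if $u\le g(s)$. In this case $gf$ is a
closure operator whose set of closed elements is $\im(g)$;
see~\cite[Chapter~7]{DP}.

\paragraph{Canonical extensions}
These occur in the statement of the main theorem, so we recall what they
are; see~\cite{GJ} or~\cite[Section~4]{BGKS}. Identify $B$ with the
algebra of clopen subsets of its Stone space $X$. Then
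$B^\delta=\cP(X)$, and $D^\delta$ is the complete sublattice of
$B^\delta$ consisting of all intersections of unions of members of $D$.
For $u\in B^\delta$, let $\overline u$ be the least element of
$D^\delta$ above $u$. The proof of the main theorem uses only that
$u\mapsto\overline u$ is a closure operator on a Boolean algebra
extending $B$, and that it fixes the elements of $D$.

\section{The difference hierarchy and directed families of
  adjunctions}\label{sec:diff}

Let $\gamma$ be a closure operator on a Boolean algebra $B$, and let
$b\in B$. Put $b_n=b$ for odd $n$ and $b_n=\neg b$ for even $n$, and
define
\[
  c_0=1,\qquad p_n=c_{n-1}\wedge b_n,\qquad c_n=\gamma(p_n)\qquad(n\ge1).
\]
We call $(c_n)_{n\ge1}$ the \emph{$\gamma$-sequence of $b$}. As
$c_{n-1}$ is closed, we have $p_n\le c_n\le c_{n-1}$. So the sequence
decreases, and $p_n=c_n\wedge b_n=c_n-p_{n+1}$. Starting from $p_1=b$,
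this gives
\begin{equation}\label{eq:unfold}
  b=[c_1,\dots,c_n,p_{n+1}]\qquad\text{for every }n\ge1.
\end{equation}
All that has to be shown is that the remainder $p_{n+1}$ vanishes.

\begin{lemma}\label{lem:count}
  Let $b$ be a Boolean combination of $a_1,\dots,a_r$, and suppose that
  the join of every subfamily of $a_1,\dots,a_r$, including the empty
  one, is closed. Then $b=[c_1,\dots,c_n]$ for every $n>r$.
\end{lemma}

\begin{proof}
  Fix $n>r$. The elements $a_1,\dots,a_r,c_1,\dots,c_n$ generate a
  finite Boolean algebra, which contains $b$ and $p_1,\dots,p_{n+1}$.
  View it as a powerset, and let the \emph{rank} of a point $x$ be the
  number of indices $s$ with $x\notin a_s$.

  Let $1\le l\le n$ and $x\in p_{l+1}$. We claim that $p_l$ has a point
  of larger rank than $x$. The union $u$ of those $a_s$ that omit $x$ is
  closed. It does not contain $p_l$, because $x\in\gamma(p_l)-u$. Choose
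  $y\in p_l-u$. Every $a_s$ that omits $x$ also omits $y$. Since exactly
  one of $x$ and $y$ lies in $b$, some $a_s$ distinguishes them. Hence
  $y$ has larger rank.

  A point of $p_{n+1}$ would therefore give $n+1$ distinct ranks in
  $\{0,\dots,r\}$, which is impossible. So $p_{n+1}=0$,
  and~\eqref{eq:unfold} completes the proof.
\end{proof}

The main theorem of~\cite{BGKS} follows at once.

\begin{theorem}\label{thm:main}
  Let $B$ be a Boolean algebra, $I$ a directed poset, and
  $\{f_i\colon B\leftrightarrows S_i\colon g_i\}_{i\in I}$ a family of
  adjunctions with meet-semilattices $S_i$. Assume that
  $\im(g_i)\subseteq\im(g_j)$ whenever $i\le j$, and that
  $D=\bigcup_{i\in I}\im(g_i)$ is a bounded sublattice of $B$. For
  $b\in D^-$ and $j\in I$, define
  \begin{align*}
    k_1&=\overline b, & k_{2n}&=\overline{k_{2n-1}-b}, &
    k_{2n+1}&=\overline{k_{2n}\wedge b},\\
    c_{1,j}&=g_jf_j(b), & c_{2n,j}&=g_jf_j(c_{2n-1,j}-b), &
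    c_{2n+1,j}&=g_jf_j(c_{2n,j}\wedge b).
  \end{align*}
  Then there are $m\ge1$ and $i\in I$ such that, for all $j\ge i$,
  \[
    b=[k_1,\dots,k_{2m}]=\bigvee_{l=1}^m(k_{2l-1}-k_{2l})
     =[c_{1,j},\dots,c_{2m,j}]=\bigvee_{l=1}^m(c_{2l-1,j}-c_{2l,j}).
  \]
\end{theorem}

\begin{proof}
  Write $b$ as a Boolean combination of $a_1,\dots,a_r\in D$, and take
  $m$ with $2m>r$. The finitely many joins of subfamilies of
  $a_1,\dots,a_r$ lie in $D$, so by directedness they lie in a single
  $\im(g_i)$. They are thus closed for $u\mapsto\overline u$ on
  $B^\delta$, and for $g_jf_j$ on $B$ whenever $j\ge i$. The sequences
  in the statement are the sequences of $b$ for these operators. Apply
  Lemma~\ref{lem:count} and~\eqref{eq:join} to each.
\end{proof}

\begin{corollary}[{\cite[Corollary~5.7]{BGKS}}]
  In the setting of Theorem~\ref{thm:main}, let $B'$ be a Boolean
  subalgebra of $B$ that every $g_jf_j$ maps into itself. Then
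  $(D\cap B')^-=D^-\cap B'$.
\end{corollary}

\begin{proof}
  If $b\in D^-\cap B'$, then all $c_{n,j}$ lie in $D\cap B'$, so
  $b\in(D\cap B')^-$. The other inclusion is clear.
\end{proof}

It is also shown in~\cite{BGKS} that these chains have minimum length.
This is no part of Theorem~\ref{thm:main} and is not used below, but we
include a proof to show that nothing has been lost. Part (a) is known;
compare~\cite[Section~5]{CPP}.

\begin{proposition}\label{prop:min}
  \leavevmode
  \begin{enumerate}
  \item Suppose that $\gamma(0)=0$ and $b=[e_1,\dots,e_q]$, where
    $e_1\ge\dots\ge e_q$ are closed. Then $c_n\le e_n$ for $n\le q$,
    $c_{q+1}=0$, and $b=[c_1,\dots,c_q]$.
  \item In Theorem~\ref{thm:main}, each $k_n$ is an intersection of
    members of $D$, and one may take any $m$ for which $b$ is given by a
    decreasing chain of length $2m$ in $D^\delta$.
  \end{enumerate}
\end{proposition}

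\begin{proof}
  (a) Put $e_0=1$ and $e_{q+1}=0$. The element $e_{n-1}-e_n$ is below
  $b$ for even $n$ and below $\neg b$ for odd $n$. That is,
  \begin{equation}\label{eq:adm}
    e_{n-1}\wedge b_n\le e_n\qquad(1\le n\le q+1).
  \end{equation}
  As the $e_n$ are closed, induction gives $c_n\le e_n$ for $n\le q+1$.
  Thus $p_{q+1}\le c_{q+1}=0$, and~\eqref{eq:unfold} applies.

  (b) Let $C\subseteq X$ be compact. Any union of members of $D$ that
  covers $C$ includes a single member of $D$ that covers $C$. Hence
  $\overline C=\bigcap\{a\in D\mid C\subseteq a\}$, which is again
  compact. The first assertion follows by induction, with $k_0=1$.

  Now let $q=2m$. By (a), $b=[k_1,\dots,k_q]$ and $k_{q+1}=0$. Starting
  from $e_{q+1}=0$, we choose $e_q,\dots,e_0\in D$ that satisfy
  $k_n\le e_n$ and~\eqref{eq:adm}. Given $e_n$, the clopen set $b_n-e_n$
  is disjoint from $k_{n-1}$, so by compactness it is disjoint from some
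  $e_{n-1}\in D$ containing $k_{n-1}$. At the end $e_0=1$. For all
  sufficiently large $j$, every $e_n$ is closed for $g_jf_j$, and the
  induction in (a) gives $c_{q+1,j}=0$. So $b=[c_{1,j},\dots,c_{q,j}]$.
\end{proof}

\begin{remark}
  If $B=D^-$, then $X$ is the Priestley space of $D$ and $\overline u$
  is the upset generated by $u$. So $(k_n)$ is the canonical chain of
  closed upsets of~\cite[Section~3]{BGKS}. Unwinding its definition,
  $x\in k_n$ if and only if there are $x_1<\dots<x_n\le x$ with
  $x_l\in b_l$ for each $l$. If $D$ is a co-Heyting algebra, then
  Lemma~\ref{lem:count} and Proposition~\ref{prop:min}(a), applied to
  the lower adjoint of the inclusion of $D$ in $D^-$, give a least chain
  in $D$ itself.
\end{remark}

\section{Preliminaries on formal languages and logic on
  words}\label{sec:words}

\paragraph{Formal languages}
Fix a finite non-empty alphabet $A$. Languages over $A$ are taken to be
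subsets of $A^+$; for the empty word, see Remark~\ref{rem:empty}. We use
the standard fact that regular languages are closed under Boolean
operations, and under images and preimages by letter-to-letter
homomorphisms. A language $K$ \emph{separates $P$ from $Q$} if
$P\subseteq K$ and $K\cap Q=\emptyset$.

\paragraph{Logic on words}
Variables range over the positions $1,\dots,|w|$ of a word $w$. The
atomic formulas are $a(x)$, which says that position $x$ carries the
letter $a$, and $R(x_1,\dots,x_k)$, where $R$ is a \emph{numerical
  predicate}: a family of relations $R(n)\subseteq\{1,\dots,n\}^k$, of
which $R(|w|)$ is used in $w$. A \emph{universal sentence} has the form
$\forall\x\,\varphi(\x)$, with $\x$ a tuple of variables and $\varphi$
quantifier-free. For a tuple $\ii$ of positions, let $w(\ii)$ be the
tuple of letters of $w$ at these positions. Whether $\varphi(\ii)$ holds
in $w$ depends only on $|w|$, $\ii$ and $w(\ii)$.

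For a class $\cR$ of numerical predicates, $\Pi_1[\cR]$ is the class of
languages defined by universal sentences with predicates in $\cR$, and
$\cB\Pi_1[\cR]$ is its Boolean closure. The class of all numerical
predicates is denoted by $\cN$.

\paragraph{Regular predicates}
A word $w$ together with values $\ii$ for the variables $\x$ is coded by
the \emph{structure} $w_{\x=\ii}$. This is the word over $A\times2^\x$
obtained by marking each position of $w$ with the set of variables
assigned to it. A numerical predicate $R$ is \emph{regular} if the
structures $w_{\x=\ii}$ with $\ii\in R(|w|)$ form a regular language. We
write $\reg$ both for the regular predicates and for the regular
languages. We have
\begin{equation}\label{eq:easy}
  \cB\Pi_1[\reg]\subseteq\reg.
\end{equation}
Indeed, atomic formulas with regular predicates define regular sets of
structures, connectives are Boolean operations within the regular set of
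all structures, and $\exists\x=\neg\forall\x\neg$ takes the image under
the homomorphism that erases the marks.

\section{An application to logic on words}\label{sec:LoW}

Let $d\ge1$. The \emph{ceiling} $\lceil P\rceil$ of a language $P$ is
the set of words $w$ such that, for every $d$-tuple $\ii$ of positions
of $w$, some $v\in P$ has $|v|=|w|$ and $v(\ii)=w(\ii)$. Taking $v=w$
shows that $P\subseteq\lceil P\rceil$. This operator, and the only other
property of it that we need, come from~\cite[Section~7]{BGKS}
and~\cite[Section~3]{KS}.

\begin{lemma}\label{lem:ceil}
  If $P$ is regular, then $\lceil P\rceil$ lies in $\Pi_1[\reg]$, and in
  particular is regular.
\end{lemma}

\begin{proof}
  For $\A=(a_1,\dots,a_d)\in A^d$, let $R_\A(n)$ be the set of tuples
  $\ii$ such that $v(\ii)=\A$ for some $v\in P$ of length $n$. Then
  $\lceil P\rceil$ is defined by
  \[
    \forall\x\ \bigvee_{\A\in A^d}
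    \bigl(a_1(x_1)\wedge\dots\wedge a_d(x_d)\wedge R_\A(\x)\bigr).
  \]
  The set $T=\{v_{\x=\ii}\mid v\in P,\ v(\ii)=\A\}$ is regular: run an
  automaton for $P$ while checking that each $x_l$ occurs exactly once,
  and on the letter $a_l$. The structures satisfying $R_\A$ form the set
  $\lambda^{-1}(\lambda[T])$, where
  $\lambda\colon(A\times2^\x)^*\to(2^\x)^*$ keeps only the marks. So
  $R_\A$ is regular. The last assertion follows from~\eqref{eq:easy}.
\end{proof}

\begin{theorem}\label{thm:sep}
  If two regular languages are separated by a language in
  $\cB\Pi_1[\cN]$, then they are separated by a language in
  $\cB\Pi_1[\reg]$.
\end{theorem}

\begin{proof}
  Let the given separator $L$ be defined by a Boolean combination of
  universal sentences $\psi_1,\dots,\psi_r$. Take ceilings with $d\ge1$
  at least the sum of their numbers of variables. The \emph{rank} of a
  word is the number of $\psi_s$ that fail in it. We prove the following
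  by induction on $t\ge0$; the case $t=r+1$ gives the theorem.
  \begin{quote}
    Let $P$ and $Q$ be regular, with one inside $L$ and the other
    disjoint from $L$. If all words of $P$ have rank less than $t$, then
    some language in $\cB\Pi_1[\reg]$ separates $P$ from $Q$.
  \end{quote}
  If $t=0$, then $P$ is empty and $\emptyset$ is a separator. Let $t>0$,
  and consider the regular language $Q'=Q\cap\lceil P\rceil$. Given
  $w\in Q'$, choose a falsifying tuple of positions for each $\psi_s$
  that fails in $w$. At most $d$ positions are chosen, so some $v\in P$
  of the same length as $w$ agrees with $w$ on all of them. Every
  $\psi_s$ that fails in $w$ then fails in $v$. As exactly one of $v$
  and $w$ is in $L$, at least one more fails in $v$. Hence $w$ has rank
  less than $t-1$.

  By induction, some $K\in\cB\Pi_1[\reg]$ separates $Q'$ from $P$. Then
  $\lceil P\rceil-K$ separates $P$ from $Q$, and it lies in
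  $\cB\Pi_1[\reg]$ by Lemma~\ref{lem:ceil}.
\end{proof}

\begin{corollary}\label{cor:final}
  $\cB\Pi_1[\cN]\cap\reg=\cB\Pi_1[\reg]$.
\end{corollary}

\begin{proof}
  The only language that separates $L$ from its complement is $L$
  itself, so Theorem~\ref{thm:sep} gives the inclusion from left to
  right. The other inclusion follows from~\eqref{eq:easy}.
\end{proof}

\begin{remark}\label{rem:empty}
  If the empty word is admitted as a model, then it is the only model of
  $\forall x\,(a(x)\wedge\neg a(x))$. Adding or removing it therefore
  preserves membership in $\cB\Pi_1[\cN]$, $\cB\Pi_1[\reg]$ and $\reg$,
  and Theorem~\ref{thm:sep} and Corollary~\ref{cor:final} hold for
  subsets of $A^*$ as well.
\end{remark}

\end{document}
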